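# An additive e-partitioning principle and admissible FDR control under arbitrary dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** The e-Partitioning Principle represents every FDR procedure by local e-values, but these are arbitrary functions of the data, built from the procedure itself. We show that under arbitrary dependence each local e-value can be taken to be a sum of one-variable scores, and the resulting procedure can be taken to be admissible. This holds for p-values, moment hypotheses and dominated convex hypotheses; it was known for e-value inputs. We then show that the closed Benjamini–Yekutieli (BY) procedure is admissible whenever the number of hypotheses is composite, although its single-set versions never are. We construct an improvement of BY whose rejection set cannot be uniformly enlarged on data where most p-values exceed 2α. For e-value inputs we give a necessary and sufficient condition for admissibility.

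## 1. Previous results and what is new

Fix $m\ge2$ and $\alpha\in(0,1)$. Throughout, $S,T$ are nonempty subsets of $[m]$, with sizes $s,t$, and
$$\mathrm{FDP}_S(R)=|R\cap S|/\max(|R|,1).$$

A *procedure* $D$ assigns to each data point $x$, Borel measurably, a collection $D(x)\ni\emptyset$ of rejection sets. It is *valid* if
$$E_P\max_{R\in D(X)}\mathrm{FDP}_{N_P}(R)\le\alpha$$
for every $P$ in the model, where $N_P$ indexes the true hypotheses. A *point procedure* $d$ returns one set, and is valid if $\{\emptyset,d\}$ is. A valid procedure of either kind is *admissible* if no different valid procedure of that kind contains it at every $x$. All procedures are nonrandomized.

**Previous results.**

* Goeman, de Heide and Solari [1, Theorem 1] proved that $D$ is valid if and only if there are local e-values $e_S$ with $D\subseteq\{R:\mathrm{FDP}_S(R)\le\alpha e_S\ \forall S\}$. Xu et al. [2] extended this to general losses. Necessity is proved by taking $\alpha e_S=\max_{R\in D}\mathrm{FDP}_S(R)$, which says nothing about the form of $e_S$ or about admissibility.
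* The strongest refinement I know is by Sun and Wang [3], for arbitrarily dependent e-value inputs. They show that every valid procedure is contained in an admissible one whose $e_S$ are weighted means, and they prove the analogue for point procedures. They give sufficient conditions for admissibility, and an exact condition for a one-parameter family. They explicitly leave p-values outside their scope.
* For arbitrarily dependent p-values, BY [4] is improved by closed BY [1, 2] and by anchored BY [5]. I know of no admissibility result for such FDR procedures. Admissible merging of p-values for a single hypothesis was studied by Vovk, Wang and Wang [6].

**New results.**

1. Theorem 1 gives the principle an additive, admissible form for p-values, moment hypotheses and dominated convex hypotheses. The complete class theorems of [3] are a special case.
2. Theorems 2 and 3 give explicit admissible p-value procedures, including closed BY for composite $m$.
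3. Theorem 4 gives an explicit admissible improvement of BY for all $m\ge3$ and $\alpha\le1/4$, with optimality properties for its largest rejection set.
4. Theorem 5 determines exactly which e-value procedures are admissible.

The use of transport duality for one intersection hypothesis comes from [6, Proposition 4.1], and its combination with a minimax argument from Wang [7]. The role of primality in Theorem 3 parallels [6, Theorem 7.1].

## 2. The additive principle

The data are $X=(X_1,\dots,X_m)$, with $X_i$ in a standard Borel space $\mathcal X_i$. Hypothesis $H_i$ says that the law of $X_i$ lies in $\mathcal P_i$. The dependence is arbitrary. We treat three cases, each with its own *scores* and *costs*.

**(P) p-values.** Here $\mathcal X_i=[0,1]$ and $\mathcal P_i=\{P:P[0,u]\le u\ \forall u\}$. A score is a nonincreasing, left-continuous $f:[0,1]\to[0,1]$ with $f(0)=1$. Its cost is $\int_0^1f$.

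**(M) Moment hypotheses.** Here $\mathcal P_i$ consists of the laws under which a Borel map $\gamma_i:\mathcal X_i\to(-\infty,\infty]^{k_i}$ is integrable with mean $\le0$. We assume that some finitely supported law makes every component of the mean negative. A score is a nonnegative function $c+\lambda\cdot\gamma_i$ with $\lambda\ge0$, set to $\infty$ where $\gamma_i$ is not finite. Its cost is $c$. E-values are the case $\mathcal X_i=[0,\infty]$, $\gamma_i(x)=x-1$.

**(D) Dominated hypotheses.** Here $\mathcal P_i$ is any nonempty convex set of laws absolutely continuous with respect to a probability $\mu_i$. A score is a Borel $f:\mathcal X_i\to[0,1]$, with cost $\sup_{P\in\mathcal P_i}E_Pf$.

In (P) and (M) the model contains all joint laws. In (D) it contains all joint laws whose $i$th marginal is $\ll\mu_i$ for each $i$. In that case, pointwise statements about procedures are understood outside a set $\bigcup_i\{x:x_i\in N_i\}$ with $\mu_i(N_i)=0$.

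A *suite* $\varphi$ consists of scores $\varphi_{S,i}$, $i\in S$, whose costs sum to at most $\alpha$ for each $S$. Put
$$\Phi_S(x)=\sum_{i\in S}\varphi_{S,i}(x_i),\qquad C_\varphi(x)=\{R:\mathrm{FDP}_S(R)\le\Phi_S(x)\ \forall S\}.$$

**Theorem 1.** In each of the three cases:

(a) $D$ is valid if and only if $D\subseteq C_\varphi$ for some suite $\varphi$.

(b) Every valid procedure is contained in an admissible $C_\varphi$. Every valid point procedure is contained in an admissible point procedure that selects a maximal member of some $C_\varphi$.

(c) In case (P), if $D$ is valid and permutation equivariant, one can take $\varphi_{S,i}=f_s$ in (a). Thus $m$ functions of one variable suffice. A largest member of $C_\varphi(x)$ can then be found in $O(m^3)$ operations and score evaluations.

We use two classical results.

* *Kellerer's duality* [8]. For bounded Borel $L$ on a finite product of standard Borel spaces, the supremum of $EL$ over couplings of $Q_1,\dots,Q_m$ equals the infimum of $\sum_iE_{Q_i}g_i$ over bounded Borel $g_i$ with $L(x)\le\sum_i g_i(x_i)$ everywhere.
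* *The minimax theorem* [9]. We have $\min_g\sup_QF=\sup_Q\min_gF$ if $F$ is affine in each argument and lower semicontinuous in $g$, both domains are convex, and that of $g$ is compact Hausdorff.

**Lemma 1.** Let $\mathcal Q_1,\dots,\mathcal Q_m$ be nonempty convex sets of laws. Suppose either that all these laws are finitely supported, or that each $\mathcal Q_i$ is dominated by $\mu_i$. Let $L$ be Borel with values in $[0,1]$, and suppose $EL\le\alpha$ whenever the marginals lie in the $\mathcal Q_i$. Then there are $g_i:\mathcal X_i\to[0,1]$, Borel in the dominated case, with
$$L(x)\le\sum_ig_i(x_i),\qquad \sum_i\sup_{Q\in\mathcal Q_i}E_Qg_i\le\alpha.$$

*Proof.* Let $G$ be the convex set of such tuples satisfying the first inequality.

For fixed marginals, duality gives $\inf_G\sum_iE_{Q_i}g_i\le\alpha$. Indeed, the infima of feasible dual functions have nonnegative sum. Adding constants that sum to zero therefore makes all of them nonnegative, and they can then be truncated at 1.

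In the finitely supported case, $G$ is compact for pointwise convergence and the objective is continuous.

In the dominated case, consider the image of $G$ in $\bigoplus_iL^2(\mu_i)$. It is bounded and convex. It is also norm closed: pass to an almost everywhere convergent subsequence and take pointwise upper limits. Hence it is weakly compact. The objective is affine and, by dominated convergence, norm continuous on this set, so it is weakly lower semicontinuous.

In both cases the minimax theorem finishes the proof. ∎

*Proof of Theorem 1(a).* The null expectation of a score is at most its cost. So $E_P\Phi_{N_P}\le\alpha$ whenever $N_P\neq\emptyset$, and $C_\varphi$ is valid.

Conversely, let $D$ be valid, fix $S$, and put $L(x)=\max_{R\in D(x)}\mathrm{FDP}_S(R)$. For $i\in S$ let $\mathcal Q_i=\mathcal P_i$. For $i\notin S$ let $\mathcal Q_i$ contain all marginals allowed by the model. In (P) and (M), keep only finitely supported laws. Since $\mathrm{FDP}_S\le\mathrm{FDP}_{N_P}$ when $S\subseteq N_P$, Lemma 1 applies.

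For $j\notin S$, the function $g_j$ is bounded by the constant $\sup_{\mathcal Q_j}E_Qg_j$, almost everywhere in case (D). Add these constants to one $g_i$ with $i\in S$, and truncate at 1. Now
$$L\le\sum_{i\in S}g_i,\qquad \sum_{i\in S}c_i\le\alpha,\qquad\text{where } c_i=\sup_{\mathcal Q_i}E_Qg_i.$$
It remains to dominate each $g_i$ by a score of cost at most $c_i$. In (D), $g_i$ is already one.

In (P), put $f(u)=\sup_{v\ge u}g_i(v)$. For $k=1,\dots,n$, choose $v_k\ge k/n$ with $g_i(v_k)\ge f(k/n)-\varepsilon$. The empirical law of the $v_k$ lies in $\mathcal P_i$, so $n^{-1}\sum_kf(k/n)\le c_i+\varepsilon$. Hence $\int f\le c_i$. Replace $f$ by its left-continuous version and set $f(0)=1$.

In (M), maximize $E_Qg_i$ subject to $E_Q\gamma_i\le0$, over finitely supported laws on the set where $\gamma_i$ is finite. Slater's condition holds. So there is a multiplier $\lambda\ge0$ with $E_Q(g_i-\lambda\cdot\gamma_i)\le c_i$ for all finitely supported $Q$ on that set. Point masses give $g_i\le c_i+\lambda\cdot\gamma_i$. ∎

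*Proof of (b).* Topologize suites by $L^1[0,1]$ in (P), by the coefficients in (M), and by $L^1(\mu_i)$ in (D). This space has a countable base $U_1,U_2,\dots$.

If $\varphi^n\to\varphi$, then along a subsequence
$$\limsup_n\Phi^n_S(x)\le\Phi_S(x)\quad\text{for all }S,x.\tag{1}$$
This is clear in (M) and (D). In (P), use $f^n(u)\le\varepsilon^{-1}\int_{u-\varepsilon}^uf^n$ and left-continuity.

Let $K(D)=\{\varphi:D\subseteq C_\varphi\}$. For a point procedure, let $K(d)$ consist of the suites such that, for each $x$, some member of $C_\varphi(x)$ contains $d(x)$. These sets are closed, by (1) and the finiteness of $2^{[m]}$. They shrink as the procedure grows. They are nonempty for valid procedures, by (a).

Start with a valid $D_0$. At step $n$, choose a valid $D_n\supseteq D_{n-1}$ with $K(D_n)\cap U_n=\emptyset$ if one exists. Otherwise put $D_n=D_{n-1}$. The sequence stabilizes at each $x$, so its limit $D_\infty$ is valid by bounded convergence.

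Every valid $D'\supseteq D_\infty$ has $K(D')=K(D_\infty)$. Otherwise some $U_n$ meets $K(D_\infty)$ and misses $K(D')$. Then $D'$ was available at step $n$, so $U_n$ misses $K(D_n)\supseteq K(D_\infty)$, a contradiction.

Pick $\varphi\in K(D_\infty)$. Every valid $D'\supseteq C_\varphi$ has $\varphi\in K(D')$, so it equals $C_\varphi$.

For point procedures, construct $d_\infty$ in the same way and pick $\varphi\in K(d_\infty)$. Let $d^*(x)$ be a largest member of $C_\varphi(x)$ containing $d_\infty(x)$, with ties broken in a fixed order. Every valid $d'\supseteq d^*$ has $\varphi\in K(d')$, which forces $d'=d^*$. ∎

*Proof of (c).* For $R\in D(x)$ and any permutation $\pi$, equivariance gives $\mathrm{FDP}_S(R)\le\sum_{i\in S}\varphi_{\pi S,\pi i}(x_i)$. Averaging over $\pi$ gives the scores $f_s$. Write $C_f$ for the resulting procedure.

It has an *exchange property*: if $R\in C_f(x)$, $i\in R$, $j\notin R$ and $x_j\le x_i$, then $R-i+j\in C_f(x)$. Only a set $T$ containing $j$ but not $i$ has its FDP increased. For such $T$,
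$$\Phi_T\ge\Phi_{T-j+i}\ge\mathrm{FDP}_{T-j+i}(R)=\mathrm{FDP}_T(R-i+j).$$

So it suffices to test the $r$ smallest p-values, for each $r$. As in [1], the worst sets $T$ consist of the $a$ largest p-values inside $R$ and the $b$ largest outside. With prefix sums for each $f_s$, each triple $(r,a,b)$ takes constant time. ∎

**Convexity cannot be dropped.** Let $m=2$ and $\alpha\le1/2$. On $\{0,1,2\}$, let $\mathcal P_1$ consist of the laws $(1-2\alpha,2\alpha,0)$ and $(1-2\alpha,0,2\alpha)$. Let $\mathcal P_2$ consist of their average. Rejecting both hypotheses when $X_1=X_2\ne0$ is valid. A suite for this procedure would make it valid also when $X_1$ has the average law and counts as null. But then $X_1=X_2$ gives FDR $2\alpha$.

## 3. Admissible procedures for p-values

Sections 3 and 4 concern case (P). A *staircase* is a score with values in $\{1,\frac12,\dots,\frac1m,0\}$. Its *cell* $k$ is $I_k=\{f=1/k\}$, of length $\ell_k$.

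Say that scores $(\psi_i)_{i\in S}$ *pass the test* $(u,a,k)$ if
$$\sum_{i\in A}\psi_i(u)+\sum_{i\in S\setminus A}\psi_i(1)\ge\frac ak\quad\text{for all }A\subseteq S\text{ with }|A|=a.\tag{2}$$
Put $\bar\psi=s^{-1}\sum_i\psi_i$ and $\beta=\bar\psi(1)$. Averaging (2) over $A$ gives
$$\bar\psi(u)-\beta\ge1/k-s\beta/a.\tag{3}$$

**Lemma 2 (rigidity).** Let $f$ be a staircase with $s\int f=\alpha$, and let $(\psi_i)_{i\in S}$ have total cost at most $\alpha$. Suppose there are integers $1\le a_k\le s$ with $\theta:=\sum_ks\ell_k/a_k<1$, such that the tests $(u,a_k,k)$ are passed for all $k$ and $u\in I_k$.

Then $\bar\psi=f$, and every $\psi_i$ vanishes where $f$ does, in particular at 1. If in addition a test $(u,a,k)$ is passed with $u\in I_k$ and $1\le a<s$, then $\psi_i(u)=f(u)$ for all $i$.

*Proof.* Use (3) on the cells and $\bar\psi-\beta\ge0$ elsewhere. Integration gives $\alpha/s-\beta\ge\alpha/s-\theta\beta$, so $\beta=0$. Thus $\bar\psi\ge f$, and the integrals agree. Left-continuity gives $\bar\psi=f$.

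In the last statement, the inequalities (2) average to an equality, so each is an equality. Exchanging one element of $A$ with one of $S\setminus A$ shows that all $\psi_i(u)$ are equal. ∎

**Theorem 2.** Let $f_1\ge\dots\ge f_m$ be staircases with
$$s\int f_s=\alpha,\qquad\int\max(sf_s,\mathbf 1\{f_s>0\})<1.\tag{4}$$
If $C_f\subseteq C_\psi$, then $s^{-1}\sum_i\psi_{S,i}=f_s$, and $\psi_{S,i}=f_s$ wherever $f_s\ne1/m$.

Consequently $C_f$ is admissible among equivariant procedures. It is admissible among all procedures if no $f_s$ takes the value $1/m$.

*Proof.* Fix $S$, a point $u$ in cell $k$ of $f_s$, and an integer $a$ with $1\le a\le\min(k,s)$ and $k-a\le m-s$. For $A\subseteq S$ of size $a$, let $x$ equal $u$ on $A$, 1 on $S\setminus A$, and 0 outside $S$. Let $R$ consist of $A$ and $k-a$ indices outside $S$.

We claim that $R\in C_f(x)$. If $T\not\subseteq S$, its score sum is at least 1. If $T\subseteq S$, then $f_t\ge f_s$, so its score sum is at least $|T\cap A|/k$.

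Hence $R\in C_\psi(x)$, and the test $(u,a,k)$ is passed. Apply Lemma 2 with $a_k=\min(k,s)$; the second integral in (4) is $\theta$. For $s\ge2$ and $k<m$, the choice $a=\min(k,s-1)$ is also allowed, and it gives equality of the individual scores. For $s=1$ this equality is immediate.

The admissibility claims follow from Theorem 1(a) and (c). ∎

Let $h_s=\sum_{k\le s}1/k$ and $\delta=\alpha/(mh_m)$. BY rejects the largest set $R$ with $x_i\le|R|\delta$ for all $i\in R$. *Closed BY*, called BY+ in [1], is $C_f$ where $f_s$ has cells $1,\dots,s$, each of length $\alpha/(sh_s)$.

**Theorem 3.** For every $\alpha\in(0,1)$:

(a) Closed BY is admissible among equivariant procedures for every $m$. It is admissible among all procedures if $m$ is composite.

(b) It is inadmissible for $m=2,3,5$.

(c) For every $m$, every point procedure selected from closed BY is inadmissible.

*Proof.* (a) The staircases are nested, and both expressions in (4) equal $\alpha$. So Theorem 2 applies. If $C_f\subseteq C_\psi$, the only undetermined values are those of $\psi_i:=\psi_{[m],i}$ on $I_m=((m-1)\delta,m\delta]$.

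Let $m=ab$ with $a,b\ge2$, and fix $u\in I_m$. Choose $v$ slightly above $(a-1)\delta$, so that $f_m(v)=1/a$ and $f_{m-1}(v)\ge1/(a-1)$. Given any $B$ of size $b$, choose a disjoint set $R$ of size $a-1$. Let $x$ equal $v$ on $R$, $u$ on $B$, and 1 elsewhere.

Every constraint with $T\neq[m]$ holds for $R$, by the choice of $v$. Also $\Phi_{[m]}(x)=(a-1)/a+b/m=1$. So $R\in C_f(x)\subseteq C_\psi(x)$. Since $\psi_i(v)=1/a$ and $\psi_i(1)=0$, we get $\sum_{i\in B}\psi_i(u)\ge b/m$. This is the test $(u,b,m)$ with $b<m$, and Lemma 2 gives $\psi_i(u)=1/m$. Thus $C_\psi=C_f$.

(b) Put $\eta=1/\mathrm{lcm}(1,\dots,m)$. For $m=2,3,5$ respectively, take
$$x^*=(2\delta,1),\qquad(2\delta,3\delta,1),\qquad(3\delta,4\delta,5\delta,5\delta,1).$$
In each case $\Phi_{[m]}(x^*)=1-\eta$, so closed BY rejects nothing. However, $R=[m-1]$ satisfies every constraint with $T\ne[m]$, because $f_{m-1}(m\delta)\ge1/(m-1)$.

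Let $J=\{i:x_i^*\in I_m\}$. On $I_m$, raise $\varphi_{[m],i}$ by $\eta/|J|$ for $i\in J$, and lower it by $\eta/(m-|J|)$ for $i\notin J$. Since $\eta\le1/(m(m-1))$, these are still scores, with the same total cost. The sum at $x^*$ becomes 1, so $R$ is now rejected.

No rejection is lost. Suppose the old sum at $x$ is at least 1. If none or all of the coordinates lie in $I_m$, the sum is unchanged. Otherwise the old sum is not an integer, because $m$ is prime. Being a multiple of $\eta$, it is at least $1+\eta$, and it drops by at most $\eta$.

(c) We may assume that $d(x)$ is always maximal in $C_f(x)$. Suppose $d(x)=\{i\}$ with $x_i>m\delta$. Since $\Phi_{[m]}(x)\ge1$, some $x_j\le m\delta$. The exchange property gives $\{j\}\in C_f(x)$. Then every $T$ meeting $\{i,j\}$ has $\Phi_T(x)\ge1$, so $\{i,j\}\in C_f(x)$. This contradicts maximality.

Thus $d$ never rejects a p-value above $m\delta$ alone. All its constraints therefore still hold if $f_1$ is replaced by the score that equals 1 on $[0,m\delta]$, equals $1/2$ on $(m\delta,\min(1,2\alpha-m\delta)]$, and is 0 elsewhere. This score costs at most $\alpha$.

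The new suite allows rejecting $[m]$ when $x_1,\dots,x_{m-1}\le\delta$ and $x_m$ is slightly above $\alpha$. Closed BY does not. Enlarging $d$ at those points gives a valid improvement. ∎

## 4. An improvement of BY with an optimal rejection set

By Theorem 3(c), an admissible collection need not have an admissible largest member. We now construct a procedure whose largest member is also unimprovable, on a large explicit region.

For an intersection of size $s$, BY leaves a budget $\alpha(1-s/m)$ unused. This slack is also exploited in [1, 5, 10]. We spend it where least favourable distributions can exhaust it.

Let $m\ge3$, $\alpha\le1/4$ and $n=\lfloor(m-1)/2\rfloor$. Define staircases by their cell lengths.

* All $m$ cells of $f_m$ have length $\delta$.
* To get $f_{m-1}$, merge cell $m$ into cell $m-1$, and lengthen cell 2 by $\Delta_1=2(\alpha-\delta)/(m(m-1))$.
* For $2\le j\le n$, get $f_{m-j}$ from $f_{m-j+1}$ by lengthening cell $2j$ by $\Delta_j=2j\alpha/((m-j)(m-j+1))$.
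* For $s<m-n$, get $f_s$ from $f_{s+1}$ by lengthening cell 1 by $\alpha/(s(s+1))$.

The step from $s+1$ to $s$ raises the staircase and adds $\alpha/(s(s+1))$ to its integral. So $s\int f_s=\alpha$. Also
$$\sum_{j\le n}\Delta_j\le\frac{2n^2\alpha}{m(m-n)}\le\alpha .$$
Hence $f_{m-n}$ vanishes on $[2\alpha,1]$, and $f_1$ vanishes on $[3\alpha,1]$. The second integral in (4) is therefore less than $4\alpha\le1$.

Use $\varphi_{S,i}=f_s$, with one exception. For $S=[m]$, on $I_m=((m-1)\delta,m\delta]$, give index 1 the score 0 and every other index the score $1/(m-1)$. The total cost is unchanged.

Call this procedure $C^*$. Let $d(x)$ be its largest member of the form "the $r$ smallest p-values", with ties broken by index. The constraint for $[m]$ is the same for all nonempty $R$, so the exchange property still holds. Thus $d(x)$ has maximum size in $C^*(x)$ and is computable in $O(m^3)$ time.

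**Theorem 4.**

(a) $d$ contains BY, and $C^*$ is admissible.

(b) If a valid point procedure $d'$ contains $d$, then $d'(x)=d(x)$ whenever more than half of the $x_i$ exceed $2\alpha$. In particular, $d$ agrees on that region with an admissible point procedure.

(c) Let $1\le z\le n$. If at least $z$ p-values are at most $\delta$, then $d$ rejects every p-value up to
$$q_z=(z+1)\delta+\frac{\alpha z^2}{4m^2}.$$

(d) Suppose a valid point procedure contains BY, never rejects a p-value equal to 1, and has property (c) for a given $z$ with threshold $q$. Then $q\le32q_z$.

When $z$ is a fixed fraction of $m$, the threshold $q_z$ has no logarithmic penalty. Part (d) shows that its order is optimal.

*Proof.* **Containment of BY.** Suppose BY rejects $r\ge1$ hypotheses. On these, $f_t\ge f_m\ge1/r$. This verifies all constraints, except the one for $[m]$ when $r=m$. In that case the indices $2,\dots,m$ each score at least $1/(m-1)$. So BY's set lies in $C^*(x)$, and $d(x)$ contains it.

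Now let $\psi$ be any suite such that each $C_\psi(x)$ has a member $R'\supseteq d(x)$. We claim that
$$\psi_{S,i}=\varphi_{S,i}\quad\text{whenever }s\ge m-n.\tag{5}$$

**The case $S=[m]$.** Write $\psi_i=\psi_{[m],i}$. If $k$ coordinates equal $u\in I_k$ and the rest equal 1, BY rejects something. So the tests $(u,k,k)$ are passed, with $\theta=\alpha$. By Lemma 2, $\psi_i=f_m$ off $I_m$, and $\sum_i\psi_i=1$ on $I_m$.

For $u\in I_m$, we have $\{2,\dots,m\}\in C^*(1,u,\dots,u)$. Hence $\sum_{i\ge2}\psi_i(u)\ge1$. Monotonicity gives $\psi_i(u)\le1/(m-1)$. This proves (5) for $[m]$.

**The case $s=m-z$, by induction on $z=1,\dots,n$.** Let $u$ lie in cell $k$ of $f_s$, so $k\le m-1$. Put
$$y=\min(z,\lfloor k/2\rfloor),\qquad a=k-y.$$
Then $k/2\le a<s$. For the upper bound, $y=z$ gives $a\le s-1$, while $y<z$ gives $a\le z<s$.

Choose any $A\subseteq S$ of size $a$, and $B\subseteq[m]\setminus S$ of size $y$. Let $x$ equal $u$ on $A$, 0 on $B$, and 1 elsewhere. Put $R=A\cup B$.

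By construction, cells $1,\dots,k$ are the same for $f_{m-y}$ and $f_s$. A set $T$ disjoint from $B$ has $t\le m-y$, so its score sum is at least $|T\cap A|/k$. A set meeting $B$ has score sum at least 1. Thus $R\in C^*(x)$. Since $f_1(1)=0$, no index outside $R$ can be rejected, and $d(x)=R$.

We show that $\mathrm{FDP}_S(R')\ge a/k$. Let $j=|R'\setminus R|$.

* If $y=z$, all added indices lie in $S$, so this FDP is $(a+j)/(k+j)\ge a/k$.
* If $1\le y<z$, the induction hypothesis applies to $T=[m]\setminus B$. Its constraint reads $(a+j)/(k+j)\le a/k$. Since $a<k$, this forces $j=0$.
* If $y=0$, then $k=1$. For $T=[m]\setminus A$, the score sum is $\sum_i\psi_{T,i}(1)\le\alpha<1/2$, while $\mathrm{FDP}_T(R')=j/(j+1)$. Again $j=0$.

So the test $(u,a,k)$ is passed. Since $a\ge k/2$, we have $\theta\le2\alpha<1$, and Lemma 2 proves (5).

**Proof of (a).** Suppose $C^*\subseteq C_\psi$. Then (5) determines the scores for $[m]$. For $S\ne[m]$, the proof of Theorem 2 applies unchanged: its test points have a zero coordinate, so they satisfy the constraint for $[m]$. No $f_s$ with $s<m$ takes the value $1/m$. Hence $\psi=\varphi$, and $C^*$ is admissible by Theorem 1(a).

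**Proof of (b).** Take a suite $\psi$ for $d'$. By (5), $R'=d'(x)$ satisfies all constraints of $C^*$ with $t\ge m-n$.

At least $m-n=\lfloor m/2\rfloor+1$ coordinates exceed $2\alpha$. Any smaller $T$ can therefore be padded with such coordinates to a set $T'$ of size $m-n$. Then
$$\mathrm{FDP}_T(R')\le\mathrm{FDP}_{T'}(R')\le\sum_{i\in T}f_{m-n}(x_i)\le\Phi_T(x).$$
So $R'\in C^*(x)$, and maximality gives $R'=d(x)$. The last assertion follows from Theorem 1(b).

**Proof of (c).** We have $\Delta_j\ge2j\alpha/m^2$ for all $j$. So cell $z+1$ of $f_{m-z}$ ends at or beyond
$$(z+1)\delta+\sum_{j\le\lceil z/2\rceil}\Delta_j\ge q_z.$$
Let $R=\{i:x_i\le q_z\}$. If $T$ contains a p-value at most $\delta$, its score sum is at least 1. Otherwise $t\le m-z$. If such a $T$ meets $R$, then $|R|\ge z+1$, and each index in $T\cap R$ scores at least $1/(z+1)$. Hence $R\in C^*(x)$, and $R\subseteq d(x)$.

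**Proof of (d).** Take a suite $\psi$ for the procedure, and fix $S$ of size $s=m-z\ge m/2$. Consider points with $a$ coordinates in $S$ equal to $u$, with $k-a$ zeros outside $S$, and with ones elsewhere. The procedure rejects exactly the $k$ coordinates below 1 in two cases:

* $u$ lies in cell $k$ of $f_m$, and $a=\min(k,s)$;
* $u\le q$, $k=2z$, and $a=z$.

In both cases $a\ge k/2$. Put $g=\max\bigl(f_m,(2z)^{-1}\mathbf 1_{[0,q]}\bigr)$. Inequality (3) gives $\bar\psi\ge\beta+(1-2s\beta)g$. Since $s\beta\le\alpha\le1/4$,
$$s\int g\le\frac{\alpha-s\beta}{1-2s\beta}\le\alpha.$$
Beyond $4z\delta$ we have $f_m\le1/(4z)$. Therefore
$$\frac{q-4z\delta}{4z}\le\int(g-f_m)\le\frac\alpha s-\frac\alpha m\le\frac{2\alpha z}{m^2}.$$
Thus $q\le4z\delta+8\alpha z^2/m^2\le32q_z$. ∎

## 5. Exact admissibility for e-values

Now let the inputs be e-values in $[0,\infty]^m$, as in [3]. By Theorem 1, every valid procedure is contained in some $C_w$ defined by
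$$\Phi_S(x)=\alpha+w_S\cdot(x_S-\mathbf 1),\qquad w_S\ge0,\quad\sum_{i\in S}w_{S,i}\le\alpha,$$
with $\Phi_S=\infty$ if $x_S$ has an infinite coordinate. These are the weighted-mean procedures of [3]. We determine which of them are admissible.

Put $G_{S,R}(y)=\alpha+w_S\cdot(y_S-\mathbf 1)-\mathrm{FDP}_S(R)$. For nonempty $J\subseteq[m]$ and any $R\subseteq[m]$, define the polyhedron
$$Q_{J,R}=\{y\in[0,\infty)^J:G_{S,R}(y)\ge0\ \forall S\subseteq J\}.$$
If $J$ indexes the finite coordinates of $x$, then $R\in C_w(x)$ exactly when $x_J\in Q_{J,R}$. Define also
$$Z_S=\bigcup_R\{y\in Q_{S,R}:G_{S,R}(y)=0\},$$
$$W_S=\{v\ge0:\ \alpha+v\cdot(y-\mathbf 1)\ge\mathrm{FDP}_S(R)\ \ \forall R,\ \forall y\in Q_{S,R}\}.$$
Taking $R=\emptyset$ and $y=0$ shows that $\sum_i v_i\le\alpha$ on $W_S$.

Call the constraint $G_{S,R}\ge0$ *locked* if either of the following holds:

1. $\mathbf 1$ is an interior point of the convex hull of $Z_S$;
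2. $\mathrm{FDP}_S(R)=\alpha$, and every element of $W_S$ is a positive multiple of $w_S$.

**Theorem 5.** $C_w$ is admissible if and only if deleting all unlocked constraints leaves every $Q_{J,R}$ unchanged.

This is a finite polyhedral condition. If $\sum_iw_{S,i}=\alpha$ for all $S$, then $Z_S$ contains 0 and a neighbourhood of $\alpha^{-1}\mathbf 1$ within the hyperplane $G_{S,S}=0$. All constraints are then locked, which recovers [3, Theorem 4.1].

*Proof.* From the definitions, $C_w\subseteq C_v$ if and only if $v_S\in W_S$ for all $S$.

**Step 1: condition 1 is equivalent to $W_S=\{w_S\}$.** If $v\in W_S$, then $(v-w_S)\cdot(y-\mathbf 1)\ge0$ on $Z_S$. Under condition 1 this forces $v=w_S$.

If condition 1 fails, choose $\xi\ne0$ with $\xi\cdot(y-\mathbf 1)\ge0$ on $Z_S$, taking $\xi=\mathbf 1$ if $Z_S$ is empty. When $w_{S,i}=0$, the set $Z_S$ is preserved by increasing $y_i$, so $\xi_i\ge0$. Thus $w_S+\varepsilon\xi\ge0$ for small $\varepsilon>0$.

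Each nonempty $Q_{S,R}$ is the convex hull of finitely many vertices plus the nonnegative orthant. At each vertex, either $G_{S,R}>0$ or the vertex lies in $Z_S$. Hence $w_S+\varepsilon\xi\in W_S$ for small $\varepsilon>0$.

**Step 2: sufficiency.** If $C_w\subseteq C_v$, each locked constraint defines the same set for $v$ as for $w$. If the locked constraints determine all the polyhedra, then $C_v\subseteq C_w$. So $C_w$ is admissible.

**Step 3: necessity.** Suppose deletion strictly enlarges some $Q=Q_{J,R}$. We change some $w_S$ within $W_S$ so that $Q$ grows.

First let $Q=\emptyset$. The locked constraints can be satisfied, so every negative constant constraint is unlocked. For each such $S$, replace $w_S=0$ by a nonzero element of $W_S$, which exists by Step 1. All constraints now hold for sufficiently large $y$.

Now let $Q\neq\emptyset$. It is upward closed, hence full-dimensional. Since deletion enlarges it, it has a facet $F$ on which no coordinate and no nonconstant locked constraint vanishes identically.

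Consider each nonconstant $G=G_{S,R}$, $S\subseteq J$, that vanishes on $F$. It is unlocked. Choose $v_S\in W_S\setminus\{w_S\}$, and if $\mathrm{FDP}_S(R)=\alpha$, choose it not to be a positive multiple of $w_S$. The new constraint function $G'$ is nonnegative on $Q$.

Suppose $G'$ vanishes on $F$. Then $G'=cG$ with $c\ge0$. If $\mathrm{FDP}_S(R)\ne\alpha$, evaluating at $\mathbf 1$ gives $c=1$, which we excluded. If $\mathrm{FDP}_S(R)=\alpha$, our choice forces $c=0$. So $G'$ is either identically zero or positive on the relative interior of $F$.

After these replacements, all coordinates and all nonconstant constraints are positive at a relative interior point of $F$. A neighbourhood of that boundary point of $Q$ is now feasible.

In both cases $C_v\supsetneq C_w$, so $C_w$ is inadmissible. ∎

## 6. Scope

The results concern nonrandomized procedures under arbitrary dependence. They make no admissibility claim under independence or positive dependence. Two questions remain open here. One is the admissibility of closed BY against asymmetric competitors for primes $m\ge7$. The other is an explicit form, outside the region in Theorem 4(b), for the admissible point procedure whose existence is proved there.
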